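\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\B}{\mathbf B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Quasiconformal harmonic mappings]{Quasiconformal harmonic mappings: one-sided Dini conditions and failure of the bi-Lipschitz property in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C65, Secondary 30C62, 31B05}
\keywords{Harmonic mappings, quasiconformal, Dini condition, Lewy's theorem}

\begin{abstract}
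Let $f$ be a quasiconformal harmonic mapping of the unit ball of $\R^n$ onto a bounded domain $\Omega$. We prove that $f$ is Lipschitz if $\Omega$ satisfies a pointwise Dini condition from the inside; the boundary need not be $C^1$. For convex $\Omega$ this condition is also necessary. Between smooth domains such mappings are known to be bi-Lipschitz when $n\le3$. We show that this is false for $n=24$ and for every $n\ge27$, and that for all large $n$ it is false even for mappings of the ball onto itself.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

\subsection{Quasiconformal mappings}
For a matrix $L$ put $|L|=\max_{|v|=1}|Lv|$ and $\ell(L)=\min_{|v|=1}|Lv|$. We call a smooth homeomorphism $f:D\to\Omega$ between domains of $\R^n$, $n\ge2$, \emph{$K$-quasiconformal} (q.c.) if
\begin{equation}\label{qc}
|Df(x)|\le K\,\ell(Df(x)),\qquad x\in D.
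\end{equation}
Up to orientation, and for $n\ge3$ up to the value of $K$, this is the usual definition. It allows $Df(x)=0$.

Write $d_\Omega(y)=\dist(y,\partial\Omega)$, and let $\B^n$ be the unit ball. By \cite[Theorem~18.1]{V1} there is an increasing function $\theta$, depending only on $n$ and $K$, with $\theta(0+)=0$, such that for $D,\Omega\ne\R^n$
\begin{equation}\label{dist}
\frac{|f(x')-f(x)|}{d_\Omega(f(x))}\le\theta\Big(\frac{|x'-x|}{d_D(x)}\Big),\qquad 0<|x'-x|<d_D(x),
\end{equation}
and the same holds for $f^{-1}$. A q.c. mapping of $\B^n$ onto a bounded convex domain extends to a quasisymmetric homeomorphism of the closures \cite[Sections~3 and~5]{V2}. In particular, for some constant $H$,
\begin{equation}\label{qs}
|x-\eta|\le|\zeta-\eta|\quad\Longrightarrow\quad|f(x)-f(\eta)|\le H|f(\zeta)-f(\eta)|.
\end{equation}

\subsection{Harmonic mappings}
A mapping is \emph{harmonic} if its components are. The Poisson integral of a function $b$ on $\partial\B^n$ is denoted by $\mathcal P[b]$. It is smooth on $\overline{\B^n}$ when $b$ is smooth, and $\|\mathcal P[b]\|_{C^1}\le C\|b\|_{C^2}$.

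The Jacobian of a planar harmonic homeomorphism has no zeros (Lewy \cite{L}). This fails for $n\ge3$ (Wood \cite{W}), but Kalaj and Zhu \cite[Theorem~1.1]{KZhu} proved that it holds for q.c. harmonic mappings in $\R^3$.

We shall use the Hopf maps $\pi(u,v)=(|u|^2-|v|^2,2\bar uv)$, from $\mathbf C^2$ to $\R^3$ and from $\mathbf H^2$ to $\R^5$, where $\mathbf H$ denotes the quaternions. One has $|\pi(w)|=|w|^2$. The components of $\pi$ are harmonic, and their gradients are orthogonal and of equal length. Hence $h\circ\pi$ is harmonic whenever $h$ is.

\subsection{One-sided Dini conditions}
For a point $\xi$, a unit vector $\nu$ and a continuous nondecreasing $\omega:[0,r_0]\to[0,1]$, consider the paraboloid
$$\Pi(\xi,\nu,\omega)=\{\xi+y:\ |y|<r_0,\ y\cdot\nu>|y|\,\omega(|y|)\}.$$
Call $(\xi,\nu)$ a \emph{contact pair} of $\Omega$ if $\xi\in\partial\Omega$ and $B(\xi+t\nu,t)\subset\Omega$ for some $t>0$. A bounded domain $\Omega$ satisfies the \emph{interior Dini condition} if there are $r_0,A>0$ such that for every contact pair one can find $\omega$ with
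\begin{equation}\label{dini}
\int_0^{r_0}\frac{\omega(t)}t\,dt\le A
\end{equation}
and $\Pi(\xi,\nu,\omega)\subset\Omega$. In the \emph{exterior Dini condition} the inclusion is replaced by $\Pi(\xi,-\nu,\omega)\cap\Omega=\emptyset$. The function $\omega$ may vary with the pair.

A Dini smooth domain satisfies both conditions with a single $\omega$. Every bounded convex domain satisfies the exterior condition with $\omega=0$. The union of two overlapping disks satisfies the interior condition, although its boundary has corners.

\subsection{Background}
Pavlovi\'c \cite{P} proved that q.c. harmonic self-mappings of the disk are bi-Lipschitz. Kalaj obtained the Lipschitz estimate for $C^{1,\alpha}$ Jordan domains \cite{K08} and then for Dini smooth Jordan domains \cite{K15}. The latter theorem is our starting point. Bo\v zin and Mateljevi\'c \cite{BM2} proved the lower estimate for planar $C^{1,\alpha}$ domains, and Gjokaj and Kalaj \cite{GK} proved the upper estimate for $C^{1,\alpha}$ domains in $\R^n$.

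The closest earlier work is that of Kalaj and Zhong \cite{KZho}, who treat Dini smooth domains in all dimensions. They obtain the bi-Lipschitz property in the plane, and in $\R^n$ provided that the Jacobian has no zeros. This proviso is satisfied if $n=3$ \cite{KZhu}, or if the outer dilatation is less than $3^{n-1}$ \cite{BM1}.

Two questions remain. The first is how much boundary regularity the Lipschitz estimate really needs. The second is whether the bi-Lipschitz theorem holds in all dimensions with no extra hypothesis. Astala and Manojlovi\'c \cite{AM} studied it for self-mappings of the ball, and noted that even the nonvanishing of the Jacobian was unknown. The case $n\ge4$ is left open in \cite{KZhu}.

\subsection{New results}
Our first theorem removes the smoothness assumption from the Lipschitz estimates of \cite{K15,GK,KZho}.

\begin{theorem}\label{main}
Let $f:D\to\Omega$ be a harmonic $K$-q.c. mapping between bounded domains of $\R^n$, $n\ge2$.
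\begin{enumerate}
\item[(a)] If $D$ satisfies the exterior and $\Omega$ the interior Dini condition, then $|Df|\le C$ in $D$. In particular $f$ is Lipschitz if $D$ is convex or Dini smooth.
\item[(b)] If $D$ satisfies the interior and $\Omega$ the exterior Dini condition, then $d_\Omega\circ f\ge d_D/C$. If moreover $n\le3$, then $\ell(Df)\ge1/C$ in $D$.
\end{enumerate}
The constant $C$ depends only on $K$, $D$, $\Omega$ and one pair of points $x_0$, $f(x_0)$.
\end{theorem}

For convex targets the hypothesis is exactly the right one.

\begin{theorem}\label{convex}
A harmonic q.c. mapping of $\B^n$ onto a bounded convex domain $\Omega$ is Lipschitz if and only if $\Omega$ satisfies the interior Dini condition.
\end{theorem}

The second question has a negative answer.

\begin{theorem}\label{poly}
For $n=24$ and for every $n\ge27$ there is a homogeneous harmonic polynomial mapping $P$ of degree $5$ which is a q.c. homeomorphism of $\R^n$. It maps $\B^n$ onto a domain with real analytic boundary, and it is not bi-Lipschitz, since $DP(0)=0$.
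\end{theorem}

Pavlovi\'c's theorem itself also fails in space.

\begin{theorem}\label{ball}
For every sufficiently large $n$ there is a harmonic q.c. mapping $f$ of $\B^n$ onto itself, smooth on $\overline{\B^n}$, such that $|f(p)|\le C|p|^5$. Thus $f^{-1}$ is not H\"older continuous of any order greater than $1/5$.
\end{theorem}

We do not know whether the Jacobian can vanish when $4\le n\le23$ or $n=25,26$. In low dimensions the first two theorems give the following.

\begin{corollary}\label{cor}
Let $n\le3$, and let $f$ be a harmonic q.c. mapping of $\B^n$ onto a bounded convex domain $\Omega$.
\begin{enumerate}
\item[(a)] $f$ is bi-Lipschitz if and only if $\Omega$ satisfies the interior Dini condition.
\item[(b)] For $n=2$ this holds if and only if the Riemann mapping onto $\Omega$ is Lipschitz.
\item[(c)] Some planar convex domains with this property are not Dini smooth.
\end{enumerate}
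\end{corollary}

\begin{proof}
By Theorem~\ref{main}(b) and convexity, $f^{-1}$ is always Lipschitz. So (a) and (b) follow from Theorem~\ref{convex}, applied to $f$ and to the Riemann mapping.

For (c), let $\mu_j$ be normalized arc length on the arc of the unit circle with midpoint $\zeta_j=\exp(i2^{-j})$ and length $\exp(-2^j)$. Put
$$u_j(z)=-\int\log|z-\zeta|\,d\mu_j(\zeta),\qquad u=\sum_{j\ge1}2^{-j}u_j.$$
A holomorphic $\Phi$ in the disk with $\log|\Phi'|=2u$ has $\re(1+z\Phi''/\Phi')>0$, so it is a convex conformal mapping. We have $u_j\le2^j+C$ everywhere, and $u_j\le Cj$ outside $B(\zeta_j,2^{-j-2})$. These disks are disjoint, so $\Phi'$ is bounded. On the other hand $u_j(\zeta_j)\ge2^j$, and Fatou's lemma gives $\liminf u(\zeta_j)\ge u(1)+1$. Hence $\Phi'$ has no continuous extension to the closed disk, which it would have for a Dini smooth image by the Kellogg--Warschawski theorem.
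\end{proof}

\section{Preliminary results}

Paraboloid barriers are classical in the theory of the Hopf lemma; see \cite{AN}. We combine them with an idea from \cite{K11}: quasiconformality makes a suitable convex function of a defining function, composed with $f$, subharmonic.

\begin{lemma}\label{barrier}
Given $n,K,A$ and $R\ge r_0$, there are $\delta\in(0,r_0)$ and $C_0\ge1$ with the following property. For each $\Pi=\Pi(\xi,\nu,\omega)$ satisfying \eqref{dini} there is a $C_0$-Lipschitz function $\psi$ on $\overline{B(\xi,R)}$ such that
\begin{enumerate}
\item[(i)] $\psi(\xi)=0$, and $\psi(\xi+t\nu)\ge t/2$ for $0\le t\le\delta$;
\item[(ii)] $\psi(y)\le-\dist(y,\Pi)/C_0$ for $y\notin\Pi$;
\item[(iii)] if $f$ is harmonic, satisfies \eqref{qc} and takes values in $\overline{B(\xi,R)}$, then $\psi\circ f$ is subharmonic on the set where $0\ne\psi\circ f<\delta$.
\end{enumerate}
\end{lemma}

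\begin{proof}
Let $\xi=0$, and extend $\omega$ by the constant $\omega(r_0)$. Put
$$\kappa(t)=\frac2{r_0}+2\int_t^\infty\frac{\omega(s)}{s^2}\,ds,\qquad\phi(r)=\int_0^rt\kappa(t)\,dt,\qquad\rho(y)=y\cdot\nu-\phi(|y|).$$
The function $\kappa$ is nonincreasing, and $\int_0^T\kappa\le2A+4T/r_0$ by Fubini's theorem. Also $\phi''(t)=\kappa(t)-2\omega(t)/t\in[0,\kappa(t)]$. Hence $\rho$ is concave and $|D^2\rho(y)|\le\kappa(|y|)$ for $y\ne0$. On $\overline{B(0,R)}$ it is Lipschitz with constant $C_1=3+2R/r_0$. Since
$$\phi(r)\ge r^2\kappa(r)/2\ge r\omega(r)+r^2/r_0,$$
we have $\{\rho>0\}\subset\Pi$.

Next, $\phi'(t)\log(r_0/t)\le\int_t^{r_0}\kappa\le2A+4$. Therefore $\rho(t\nu)\ge t/2$ for $0\le t\le t_0:=r_0e^{-4A-8}$. Put $\delta=t_0/4$. For $|y|\le R$, concavity on the segment from $y$ to $t_0\nu$ gives
$$|\nabla\rho(y)|\ge\frac{t_0}{8R}\ \text{ if }\rho(y)\le\delta,\qquad\dist(y,\Pi)\le\frac{4R}{t_0}|\rho(y)|\ \text{ if }\rho(y)\le0.$$

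Let $u=\rho\circ f$. Where $0\ne u<\delta$ we have $|\nabla u|\ge t_0|Df|/(8RK)$ and $|f|\ge|u|/C_1$. So, with $C_2=n(8RK/t_0)^2$,
$$\Delta u\ge-n\kappa(|f|)|Df|^2\ge-C_2\,\kappa(|u|/C_1)\,|\nabla u|^2.$$
Define $h$ by $h(0)=0$ and $h'(t)=\exp\big(C_2\int_0^t\kappa(|s|/C_1)\,ds\big)$. Then $\Delta h(u)\ge0$ on the same set. On $[-C_1R,C_1R]$ the derivative $h'$ lies between two positive constants independent of $\omega$, and $h(t)\ge t$ for $t\ge0$. Thus $\psi=h\circ\rho$ has all the stated properties.
\end{proof}

\begin{lemma}\label{compare}
Let $f_i:D\to\Omega_i$, $i=1,2$, be harmonic $K$-q.c. mappings between bounded domains, and let $d_i=d_{\Omega_i}\circ f_i$. Suppose that $\Omega_1$ satisfies the interior and $\Omega_2$ the exterior Dini condition. Then $d_1\le Cd_2$ in $D$. Here $C$ depends only on $K$, $\Omega_1$, $\Omega_2$ and a lower bound for $d_2$ on a compact set $E=\{d_1\ge c\}$, where $c=c(K,\Omega_1,\Omega_2)>0$.
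\end{lemma}

\begin{proof}
We may use the same $r_0,A$ for both domains. Take $R\ge r_0$ larger than their diameters, and put $c=\delta/C_0$. Choose $\Lambda$ so that $C_0d_1\le\Lambda d_2/C_0$ on $E$. It remains to consider a point $x\notin E$.

Let $\xi_i\in\partial\Omega_i$ be nearest to $f_i(x)$, and write $f_i(x)=\xi_i+d_i(x)\nu_i$. Then $(\xi_i,\nu_i)$ is a contact pair. Lemma~\ref{barrier} gives $\psi_1$ for the interior paraboloid at $\xi_1$ and $\psi_2$ for the exterior paraboloid at $\xi_2$. Put $u_i=\psi_i\circ f_i$. By (ii) and the Lipschitz bound, $u_1\le C_0d_1$ and $u_2\le-d_2/C_0$ throughout $D$.

Hence $w=u_1+\Lambda u_2$ is nonpositive on $E$, and its upper limit at $\partial D$ is nonpositive. On the open set $\{w>0\}$ we have $0<u_1<\delta$ and $u_2<0$, so $w$ is subharmonic there. By the maximum principle this set is empty. Now (i) gives
$$d_1(x)/2\le u_1(x)\le-\Lambda u_2(x)\le\Lambda C_0d_2(x).\qedhere$$
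\end{proof}

The next two lemmas serve the counterexamples. Our polynomials may depend on an additional variable $\tau$. \emph{Homogeneous} always means homogeneous when $\tau$ has weight $2$ and all other variables have weight $1$. We put
$$Q_k=(\R^k\times[0,\infty))\setminus\{0\},\qquad\varrho=(|x|^2+\tau)^{1/2}\quad\text{for }(x,\tau)\in Q_k.$$
The set $\{\varrho=1\}\subset Q_k$ is compact. Hence a strict homogeneous inequality on $Q_k$ survives small changes of the coefficients.

\begin{lemma}\label{correct}
Let $H$ be a homogeneous polynomial of degree $m$ with $\Delta_wH=0$, where $w$ is a nonempty group of the variables of weight $1$. Let $\mathcal L$ be a linear operator which lowers degrees by $2$. For small $\eps>0$ there are homogeneous polynomials $H_\eps$ of degree $m$ with
$$(\Delta_w+\eps^2\mathcal L)H_\eps=0,\qquad H_\eps\to H\quad(\eps\to0).$$
\end{lemma}

\begin{proof}
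The operator $\Delta_w$ maps the homogeneous polynomials of degree $m$ onto those of degree $m-2$. Let $S$ be a right inverse, and put $H_\eps=(I+\eps^2S\mathcal L)^{-1}H$.
\end{proof}

\begin{lemma}\label{wave}
Let $d\ge3$, let $e\in\partial\B^d$ be orthogonal to $e_1$, and let $a\in C^\infty(\partial\B^d)$ vanish near $e$. Put
$$\vartheta(p)=\frac{p_1}{|p-e|^2},\qquad t(p)=\frac{1-|p|^2}{2|p-e|^2},\qquad V=\mathcal P[ae^{iN\vartheta}].$$
Then, as $N\to\infty$:
\begin{enumerate}
\item[(i)] on compact subsets of $\overline{\B^d}\setminus\supp a$, the function $V$ and each of its derivatives are $O(N^{-m})$ for every $m$;
\item[(ii)] on compact subsets of $\overline{\B^d}\setminus\{e\}$ we have $\nabla V=NV\nabla(i\vartheta-t)+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inversion $p\mapsto(p-e)/|p-e|^2$ takes the ball onto a half-space with Cartesian coordinates $(\xi,t)$, $t>0$, where $\xi_1=\vartheta$. In particular $\vartheta$ has no critical point on $\partial\B^d\setminus\{e\}$. So (i) follows by repeated integration by parts in the Poisson integral.

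The Kelvin transform $\tilde V=|p-e|^{d-2}V$ is bounded and harmonic in $(\xi,t)$. Its boundary values are $\alpha(\xi)e^{iN\xi_1}$, with $\alpha\in C_c^\infty(\R^{d-1})$ independent of $N$. Hence
$$\tilde V(\xi,t)=\int\hat\alpha(\zeta)\exp\big(i(\zeta+Ne_1)\cdot\xi-t|\zeta+Ne_1|\big)\,d\zeta.$$
Since $\big||\zeta+Ne_1|-N\big|\le|\zeta|$, differentiation gives $\nabla\tilde V=N\tilde V\nabla(i\xi_1-t)+O(1)$. This implies (ii).
\end{proof}

\section{The proofs of Theorems~\ref{main} and~\ref{convex}}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\lambda\in(0,1)$ with $\theta(\lambda)\le1/2$. Apply \eqref{dist} along chains of balls $B(x,\lambda d_D(x))$ starting at $x_0$. This bounds $d_\Omega\circ f$ from below on any given compact subset of $D$, in terms of the stated data. The same holds for $d_D\circ f^{-1}$. So the constants which Lemma~\ref{compare} yields below depend only on these data.

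(a) Lemma~\ref{compare} with $f_1=f$ and $f_2=\mathrm{id}$ gives $d_\Omega\circ f\le Cd_D$. The gradient estimate for harmonic functions on $B(x,\lambda d_D(x))$ and \eqref{dist} then give
$$|Df(x)|\le\frac n{2\lambda}\,\frac{d_\Omega(f(x))}{d_D(x)}\le\frac{nC}{2\lambda}.$$

(b) Lemma~\ref{compare} with $f_1=\mathrm{id}$ and $f_2=f$ gives the first claim. For the second we use a normal family argument as in \cite{BM1}. Let $n\le3$, and consider, for all harmonic $K$-q.c. $f$ and all $x$, the mappings
$$g(p)=\frac{f(x+d_D(x)p)-f(x)}{d_\Omega(f(x))},\qquad p\in\B^n.$$
By \eqref{dist} for $f$ and $f^{-1}$, we have $|g(p)|\le\theta(|p|)$, and $|g(p)|\ge\lambda$ for $|p|>1/2$. So the family is normal and its limits are nonconstant. They are therefore harmonic q.c. mappings \cite[Sections~21 and~37]{V1}, whose Jacobians do not vanish by \cite{L,KZhu}. Consequently $\ell(Dg(0))\ge c(K)>0$, that is, $\ell(Df)\ge c(K)\,(d_\Omega\circ f)/d_D$.
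\end{proof}

\begin{proof}[Proof of Theorem~\ref{convex}]
Sufficiency is contained in Theorem~\ref{main}(a). Suppose that $f$ is Lipschitz with constant $L$. For distinct $\zeta,\eta\in\partial\B^n$ put $x=(1-|\zeta-\eta|/2)\eta$. By \eqref{qs} and Theorem~\ref{main}(b),
$$H|f(\zeta)-f(\eta)|\ge d_\Omega(f(x))\ge c|\zeta-\eta|.$$
So the boundary mapping is bi-Lipschitz.

Let $(\xi,\nu)$ be a contact pair; the constants below do not depend on it. Translate so that $\xi=0=f(\eta)$. By convexity the harmonic function $v=f\cdot\nu$ is positive, and $v(r\eta)\le L(1-r)$. With $\sigma$ the normalized surface measure, the Poisson formula and Fatou's lemma give $\int v(\zeta)|\zeta-\eta|^{-n}d\sigma(\zeta)\le L$. Changing variables, we get
\begin{equation}\label{layer}
\int_{\partial\Omega}\frac{y\cdot\nu}{|y|^n}\,d\mathcal H^{n-1}(y)\le C.
\end{equation}

Let $B(y_0,b)$ be a largest ball in $\Omega$. Put $\gamma=b/\diam\Omega$ and $e=y_0/|y_0|$, so that $e\cdot\nu\ge\gamma$. Write $y=y'+te$ with $y'\perp\nu$; then $|t|\le|y|/\gamma$ and $|y'|\le2|y|/\gamma$. For $|y'|<b$ let
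$$g(y')=\inf\{t:\ y'+te\in\Omega\}.$$
This function is convex, $g(0)=0$ and $0\le g\le|y_0|$. Hence $g(y')\le|y'|/\gamma$. Restricting \eqref{layer} to the graph of $g$ we obtain $\int_{|y'|<b}g(y')|y'|^{-n}dy'\le C$.

Let $m(r)=\max_{|y'|\le r}g$. The mean value inequality for convex functions gives $m(r)\le Cr^{1-n}\int_{|y'|<2r}g$. By Fubini's theorem, $\int_0^{b/2}m(r)r^{-2}dr\le C$. Moreover $m(r)/r$ is continuous and nondecreasing. Thus \eqref{dini} holds, with a uniform $A$, for
$$r_0=\gamma b/4,\qquad\omega(r)=\min\{1,\,m(2r/\gamma)/r\}.$$
If $y=y'+te\in\Pi(0,\nu,\omega)$, then $g(y')\le m(2|y|/\gamma)<y\cdot\nu\le t<|y_0|$. Since $y'+y_0\in\Omega$, it follows that $y\in\Omega$.
\end{proof}

\section{The proof of Theorem~\ref{poly}}

\begin{definition}
A polynomial mapping $F(x,\tau)$, with $x$ and $F$ in $\R^k$, is \emph{admissible in $\R^k$} if it is homogeneous of degree $5$, $\Delta_xF=0$, and $D_xF$ is invertible at every point of $Q_k$.
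\end{definition}

Suppose that $F$ is admissible in $\R^n$, $n\ge3$, and put $P=F(\cdot,0)$. By Euler's identity $P(x)\ne0$ for $x\ne0$, and $P/|P|$ is a local diffeomorphism of the unit sphere. The sphere is compact and simply connected, so $P/|P|$ is a diffeomorphism, and $P$ is a homeomorphism of $\R^n$. The ratio $|DP|/\ell(DP)$ is homogeneous of degree $0$, hence bounded. Thus Theorem~\ref{poly} follows from the next two lemmas.

\begin{lemma}\label{base}
There is an admissible mapping in $\R^{24}$.
\end{lemma}

\begin{proof}
We split $\R^{24}$ into three blocks and multiply each block by a quaternion which depends strongly on the next block and weakly on the previous one. The Jacobian then reduces to a $3\times3$ determinant, in which a cycle of length three has positive sign.

For $w\in\mathbf H^2$ and $p=\pi(w)\in\R^5$ let
$$T(w)=(p_1^2-p_2^2)\,\mathbf i+2p_1p_2\,\mathbf j+\big(2(p_3^2+p_4^2+p_5^2)-3(p_1^2+p_2^2)\big)\mathbf k.$$
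This is a purely imaginary harmonic polynomial of degree $4$ which vanishes only at $0$. So $c|w|^4\le|T(w)|\le C|w|^4$. Also $T(qw)=T(w)$ for every unit quaternion $q$.

Write $x=(x_1,x_2,x_3)\in(\mathbf H^2)^3$ and $s_j=|x_j|^2$, with indices modulo $3$. For a large constant $\Lambda$ put
\begin{align*}
\tilde B_j&=\tau^2+s_j^2+\Lambda^{-2}s_{j+2}^2+\Lambda T(x_{j+1}),\\
B_j&=\tilde B_j-3s_js_{j+1}+\tfrac32s_{j+1}^2+\Lambda^{-2}\big(s_{j+1}^2-\tfrac52s_{j+1}s_{j+2}\big),
\end{align*}
and define
$$F(x,\tau)=(B_1x_1,\,B_2x_2,\,B_3x_3).$$

\emph{Harmonicity.} For a real function $h$ of $(a,b,c)=(s_j,s_{j+1},s_{j+2})$,
$$\Delta(hx_j)=4\,(ah_{aa}+5h_a+bh_{bb}+4h_b+ch_{cc}+4h_c)\,x_j.$$
This vanishes for $h=a^2-3ab+\frac32b^2$ and for $h=c^2-\frac52bc+b^2$. The terms $\tau^2x_j$ and $T(x_{j+1})x_j$ are harmonic as well.

\emph{A determinant.} Let $\mathcal D_i=x_i\cdot\nabla_{x_i}$. We work on $Q_{24}$, with constants independent of $\Lambda\ge1$. We have
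$$|\tilde B_j|\ge c\,(\tau^2+s_j^2+\Lambda^{-2}s_{j+2}^2+\Lambda s_{j+1}^2)>0.$$
By the inequality of arithmetic and geometric means, each term of $B_j-\tilde B_j$ is at most $C\Lambda^{-1/2}|\tilde B_j|$ in modulus. The operator $\mathcal D_i$ multiplies each such term by $0$, $2$ or $4$, and $|\mathcal D_i\tilde B_j|\le4|\tilde B_j|$. Hence, for large $\Lambda$, we have $B_j\ne0$ and
$$e_{ji}:=\re(B_j^{-1}\mathcal D_iB_j)=\tilde e_{ji}+O(\Lambda^{-1/2}),\qquad\tilde e_{ji}:=\re(\tilde B_j^{-1}\mathcal D_i\tilde B_j).$$
Explicitly,
$$\tilde e_{jj}=\frac{4s_j^2\re\tilde B_j}{|\tilde B_j|^2},\quad\tilde e_{j,j+1}=\frac{4\Lambda^2|T(x_{j+1})|^2}{|\tilde B_j|^2},\quad\tilde e_{j,j+2}=\frac{4\Lambda^{-2}s_{j+2}^2\re\tilde B_j}{|\tilde B_j|^2}.$$
These numbers lie in $[0,4]$. Since $|\tilde B_j|\ge s_j^2$,
$$\tilde e_{j,j+1}\,\tilde e_{j+1,j}\le\frac{C\Lambda s_{j+1}^2}{|\tilde B_j|}\cdot\frac{4\Lambda^{-2}s_j^2}{|\tilde B_{j+1}|}\le\frac{4C}\Lambda.$$
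The only negative terms in the expansion of $\det(\delta_{ji}+\tilde e_{ji})$ come from the three transpositions, and each contains one of these products. The diagonal term is at least $1$. Therefore
\begin{equation}\label{det}
\det(\delta_{ji}+e_{ji})\ge1-O(\Lambda^{-1/2})>0\quad\text{on }Q_{24}
\end{equation}
once $\Lambda$ is large.

\emph{Invertibility.} Suppose that $D_xF\,v=0$, that is, $B_jv_j+dB_j(v)\,x_j=0$ for each $j$. Then $v_j=q_jx_j$ with $q_j=-B_j^{-1}dB_j(v)\in\mathbf H$. Each $B_j$ is unchanged when any $x_i$ is multiplied on the left by a unit quaternion. Hence
$$dB_j(v)=\sum_i(\re q_i)\,\mathcal D_iB_j.$$
It follows that $\re q_j+\sum_ie_{ji}\re q_i=0$. By \eqref{det} all $\re q_i$ vanish. Then $dB_j(v)=0$, so $q_j=0$ and $v=0$.
\end{proof}

\begin{lemma}\label{extend}
Let $k\ge4$ and $l\in\{3,4,5\}$. If there is an admissible mapping $F$ in $\R^k$, then there is one in $\R^{k+l}$.
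\end{lemma}

\begin{proof}
We first find a real $l\times l$ matrix $E(a,\sigma)$ whose entries are quadratic forms in $(a,\sigma)\in\R^3\times[0,\infty)$, harmonic in $a$. We require that for fixed $a$ these matrices are diagonal in a common unitary basis, and that the moduli of the eigenvalues are nondecreasing in $\sigma$ and positive for $(a,\sigma)\ne0$.

For $l=4$ take left multiplication on $\mathbf H$ by
$$\sigma^2+(a_1^2-a_2^2)\mathbf i+2a_1a_2\mathbf j+(a_1^2+a_2^2-2a_3^2)\mathbf k.$$
For $l=2j+1$, $j=1,2$, let $J(a)$ be the infinitesimal rotation about $a$, acting on the spherical harmonics of degree $j$ in $\R^3$. It is skew-symmetric and linear in $a$. Its eigenvalues are $i\mu|a|$, $\mu=-j,\dots,j$, and $\sum_iJ(e_i)^2=-j(j+1)I$. So
$$E=\sigma^2I+2\sigma J(a)+3J(a)^2+j(j+1)|a|^2I$$
is harmonic in $a$. The squared moduli of its eigenvalues are
$$\sigma^4+2\big(j(j+1)-\mu^2\big)\sigma^2|a|^2+\big(j(j+1)-3\mu^2\big)^2|a|^4,$$
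and all three coefficients are positive.

Write $x=(w,u)\in\mathbf C^2\times\R^{k-4}$ and let $y\in\R^l$. Put
$$G^0(w,u,y,\tau)=E\big(\pi(w),\,|u|^2+|y|^2+\tau\big)\,y.$$
It is homogeneous of degree $5$ and $\Delta_wG^0=0$. The matrix $E^{-1}\partial_\sigma E$ is normal, with eigenvalues of nonnegative real part. Hence on $Q_{k+l}$
$$\det D_yG^0=(1+2\,y\cdot E^{-1}\partial_\sigma E\,y)\det E\ne0.$$
Apply Lemma~\ref{correct} with $\mathcal L=\Delta_u+\Delta_y$, and fix a small $\eps_0$. Then $G=G^0_{\eps_0}(w,\eps_0u,\eps_0y,\tau)$ is harmonic in $(x,y)$, and $D_yG$ is invertible on $Q_{k+l}$. By homogeneity $|(D_yG)^{-1}D_xG|\le C$.

Next let $H(x,y,\tau)=F(x,\tau+|y|^2)$. Lemma~\ref{correct} gives $H_\eps$ with $(\Delta_x+\eps^2\Delta_y)H_\eps=0$. For small $\eps$ the matrix $D_xH_\eps$ is invertible on $Q_{k+l}$, and $|(D_xH_\eps)^{-1}D_yH_\eps|\le C$ uniformly in $\eps$. The mapping
$$\big(H_\eps(x,\eps y,\tau),\ G(x,y,\tau)\big)$$
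is harmonic in $(x,y)$. A vector $(v,v')$ in the kernel of its derivative satisfies $|v|\le C\eps|v'|$ and $|v'|\le C|v|$. So this mapping is admissible for small $\eps$.
\end{proof}

\section{The proof of Theorem~\ref{ball}}

Every large $n$ has the form $k+M$, where $27\le k\le34$ and $M$ is a large multiple of $8$. Fix $k$ and an admissible mapping $F$ in $\R^k$. For $p=(x,y)\in\R^k\times\R^M$ put
$$s=|y|^2,\qquad\tau=s/(2M).$$
Identify $\R^M$ with $\mathbf O^{M/8}$, where $\mathbf O$ denotes the octonions. We look for $f$ in the form
\begin{equation}\label{form}
f(x,y)=\big(X(x,\tau),\ U(x,\tau)\,y\big),\qquad X\in\R^k,\quad U\in\mathbf O.
\end{equation}
We use only that $Uy$ is bilinear and $|Uy|=|U||y|$. With $r=|y|$,
$$\Delta(Uy_i)=y_i\Big(\Delta_x+\partial_r^2+\frac{M+1}r\partial_r\Big)U.$$
So $f$ is harmonic if $X$ is harmonic for $y\in\R^M$ and $U$ is harmonic for $y\in\R^{M+2}$.

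Where $D_xX$ is invertible, define the vector field
$$Z=\tau\partial_\tau-\tau\big((D_xX)^{-1}\partial_\tau X\big)\cdot\nabla_x,$$
and note that $\tau\partial_\tau=\frac12y\cdot\nabla_y$. Call the pair $(X,U)$ \emph{good} on a set if, for some $c>0$ and at all its points other than the origin,
\begin{equation}\label{good}
\ell(D_xX)\ge c\varrho^4,\qquad|U|\ge c\varrho^4,\qquad|U|^2+Z|U|^2\ge c\varrho^8.
\end{equation}

\emph{At such points $Df$ is invertible.} This is clear if $y=0$. Otherwise let $Df\,(v,v')=0$, and put $\lambda=2y\cdot v'/s$. The first component gives $v=-\lambda\tau(D_xX)^{-1}\partial_\tau X$. The second then reads $Uv'+\lambda(ZU)y=0$. Its scalar product with $Uy$ is $\frac12\lambda s(|U|^2+Z|U|^2)=0$. Hence $\lambda=0$, and so $v=0$ and $v'=0$.

\medskip
\noindent{\bf (i) A model for $M=\infty$.} We construct homogeneous polynomials $X_\infty$, $U_\infty$ of degrees $5$ and $4$ which are annihilated by $\Delta_x+\partial_\tau$ and form a good pair on $Q_k$.

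Write $x=(z,x')\in\mathbf C\times\R^{k-2}$ and let $H=(|x'|^2+\tau)^2$. The mapping $U=(z^4,H)$ satisfies $|U|>0$ and $|U|^2+\tau\partial_\tau|U|^2>0$ on $Q_k$. Apply Lemma~\ref{correct} to $H$, with $w=z$ and $\mathcal L=\Delta_{x'}+\partial_\tau$. For a small fixed $\eps_0$, the $\R^3$-valued polynomial
$$U_\infty=\big(z^4,\ H_{\eps_0}(z,\eps_0x',\eps_0^2\tau)\big)$$
satisfies the same two inequalities and the required equation.

Now apply the lemma to $F$, with $w=x$ and $\mathcal L=\partial_\tau$, and put $X_\infty=F_\eps(x,\eps^2\tau)$. Then
$$\tau|(D_xX_\infty)^{-1}\partial_\tau X_\infty|\le C\eps^2\tau(|x|^2+\eps^2\tau)^{-1/2}\le C\eps\varrho.$$
Since $|\nabla_x|U_\infty|^2|\le C\varrho^7$, the pair is good for small $\eps$. Composing $X_\infty$ with an invertible linear map does not change $Z$. So we may assume that
$$X_\infty=P(x)+\tau P_3(x)+\tau^2x,$$
with $P$, $P_3$ homogeneous of degrees $5$ and $3$. As in Section~4, $P$ is a homeomorphism of $\R^k$.

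\medskip
\noindent{\bf (ii) A polynomial self-mapping of $\B^k$.} Let $\chi$ be a smooth function equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. For large $R$ put
$$\Phi(x)=\chi(x/R)\,x+\chi(x/R)(1-\chi(Rx))P_3(x)+(1-\chi(Rx))P(x).$$
For $|x|\le2/R$ we have $D\Phi=I+O(R^{-2})$. For $|x|\ge R$ we have $D\Phi=DP+O(|x|^2)$. In between, $\Phi=X_\infty(\cdot,1)$. Thus $\Phi$ is a proper local diffeomorphism, hence a diffeomorphism of $\R^k$. It is the identity near $0$ and equals $P$ near infinity.

For large $R_1$, the homeomorphism $g^*(x)=R_1^{-1}P(\Phi^{-1}(R_1x))$ is therefore the identity for $|x|\ge1/2$ and equals $R_1^4P$ near $0$. Its derivative is invertible off the origin. We absorb the factor $R_1^4$ into $X_\infty$ and $P$. Then
$$g^*=P+|x|^6(x-P)+|x|^6(1-|x|^2)h$$
with $h$ smooth on $\overline{\B^k}$. Replace $h$ by a polynomial which is close to it in $C^1$. We obtain a polynomial mapping $g=P+O(|x|^6)$ such that $g(x)-x$ is divisible by $1-|x|^2$ and, on $\overline{\B^k}$,
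\begin{equation}\label{g}
|g|\ge c|x|^5,\qquad\ell(Dg)\ge c|x|^4,\qquad1-|g|^2\ge c(1-|x|^2).
\end{equation}

\medskip
\noindent{\bf (iii) The choice of $M$.} A polynomial $q(x)$ has the harmonic extension
$$\mathcal E_Mq=\sum_{i\ge0}\frac{(-s)^i\Delta^iq}{4^i\,i!\,(M/2)_i}$$
to $\R^k\times\R^M$, where $(a)_i=a(a+1)\cdots(a+i-1)$. Put
$$X=\mathcal E_Mg,\qquad W=\mathcal E_{M+2}\big(U_\infty(\cdot,0)\big).$$
Regard $X$ and $W$ as polynomials in $(x,\tau)$ and let $M\to\infty$. Their coefficients tend to those of $e^{-\tau\Delta}g$ and $U_\infty$. The extension operators preserve degrees, and $e^{-\tau\Delta}g$ is $X_\infty$ plus terms of degree at least $6$. Hence, by homogeneity, $(X,W)$ is good on $\{\varrho\le\varrho_0\}$ for all large $M$, with $\varrho_0$ and $c$ independent of $M$.

On the rest of the closed unit ball we have $\tau\le1/(2M)$ and $|x|\ge\varrho_0/2$. There
$$D_xX=Dg+O(1/M),\quad W=U_\infty(x,0)+O(1/M),\quad Z|W|^2=O(1/M).$$
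So for large $M$ the pair is good on the whole closed ball, and $|(D_xX)^{-1}\partial_\tau X|\le C/\varrho$ with $C$ independent of $M$. In particular
\begin{equation}\label{out}
Z|p|^2\ge s-2C\tau\ge s/2.
\end{equation}
On the unit sphere $\tau=(1-|x|^2)/(2M)$, and $X-g$ is $\tau$ times a polynomial with bounded coefficients. By \eqref{g}, for large $M$,
\begin{equation}\label{Gamma}
1-|X|^2=s\,\Gamma(x)\quad\text{when }|p|=1,
\end{equation}
where $\Gamma$ is a polynomial which is positive on $\overline{\B^k}$.

Fix any such $M$. From now on constants may depend on $M$, and $\varrho$ is comparable to $|p|$. Multiplying $W$ by a small positive constant, we arrange that $|W|^2<\Gamma$ on the sphere.

\medskip
\noindent{\bf (iv) The boundary condition.} In view of \eqref{Gamma}, we need $|U|^2=\Gamma$ on the sphere. We supply the missing length by fast oscillations in new directions, in the spirit of Nash \cite{N}. In this step $y\in\R^{M+2}$, we work in $\B'=\B^{k+M+2}$, and all functions are invariant under rotations of $y$. The field $Z$ has length at most $C\sqrt s$, and away from the origin its $x$-component is $O(s)$.

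Choose smooth functions $\chi_\pm$ of $x_k$, vanishing near $\pm1$, with $\chi_+^2+\chi_-^2=1$. On $\partial\B'$ put $a_\pm=(\Gamma-|W|^2)^{1/2}\chi_\pm$. Let $V_\pm$ be given by Lemma~\ref{wave} with $a=a_\pm$ and $e=\pm e_k$. By \eqref{out}, and since $Z|p-e|^2=O(s)$ near the sphere, the function $t$ of that lemma satisfies $Zt\le-cs$ in a neighborhood of $\supp a_\pm$. In this neighborhood Lemma~\ref{wave}(ii) gives
$$Z|V_\pm|^2\ge2cNs|V_\pm|^2-C\sqrt s\,|V_\pm|\ge-C'/N.$$
By Lemma~\ref{wave}(i) the final lower bound holds in the rest of the ball too.

Let $\mathcal T$ be the orthogonal projection of $L^2(\partial\B')$ onto the harmonic polynomials of degree at most $3$. Thus $\mathcal Tb$ is the third Taylor polynomial of $\mathcal P[b]$ at $0$. Put
$$V=(V_+-\mathcal TV_+,\ V_--\mathcal TV_-).$$
By Lemma~\ref{wave}(i), $\mathcal TV_\pm=O(N^{-m})$ for every $m$, and for $|p|\le1/2$ we have $V=o(1)|p|^4$ and $DV=o(1)|p|^3$. The norms of $V_\pm$ in $C^2(\partial\B')$ and in $C^1(\overline{\B'})$ are $O(N^2)$. Therefore, as $N\to\infty$,
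\begin{equation}\label{V}
Z|V|^2\ge-o(1)|p|^8\quad\text{on }\overline{\B'}\setminus\{0\},
\end{equation}
and $\beta:=(\Gamma-|V|^2)^{1/2}$ tends to $|W|$ in $C^2(\partial\B')$.

It remains to change the length of $W$ to $\beta$ without creating Taylor terms of degree at most $3$. Let $\mathcal H$ be the space of invariant $\R^3$-valued harmonic polynomials of degree at most $3$. We seek a small $q\in\mathcal H$ with
\begin{equation}\label{ift}
\mathcal T\Big(\beta\,\frac{W+q}{|W+q|}\Big)=0.
\end{equation}
For $\beta=|W|$ this holds with $q=0$, since $W$ is homogeneous and harmonic of degree $4$. At this solution the derivative of the left side with respect to $q$ is an operator on $\mathcal H$ with quadratic form
$$\int_{\partial\B'}\Big(|q|^2-\frac{(q\cdot W)^2}{|W|^2}\Big)d\sigma.$$
If the form vanishes at $q$, then $q=\lambda W$ on the sphere for a real function $\lambda$. Consider the circle obtained by rotating a value $z\ne0$. On it, $\lambda z^4$ is a trigonometric polynomial of degree at most $3$. So $\lambda$ has only negative frequencies, and being real it is zero. Hence the form is positive definite.

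By the implicit function theorem, \eqref{ift} has for large $N$ a solution $q$ which tends to $0$ as $N\to\infty$. Put $\tilde W=\mathcal P[\beta(W+q)/|W+q|]$. Then $\tilde W\to W$ in $C^1(\overline{\B'})$, and $\tilde W-W$ is harmonic with zero third Taylor polynomial. Hence
$$\tilde W-W=o(1)|p|^4,\qquad D(\tilde W-W)=o(1)|p|^3.$$
Let $U=(\tilde W,V)$, with values in $\R^3\times\mathbf C^2\subset\mathbf O$. These estimates and \eqref{V} show that, for a fixed large $N$, the pair $(X,U)$ is good on the closed ball. Moreover $U$ is harmonic, smooth up to the boundary and $O(|p|^4)$, and $|U|^2=\Gamma$ on the sphere.

\medskip
\noindent{\bf (v) Conclusion.} Restrict $U$ to $y\in\R^M\subset\R^{M+2}$ and define $f$ by \eqref{form}. Then $f$ is harmonic, smooth on $\overline{\B^n}$ and $O(|p|^5)$, and $Df$ is invertible off the origin. By \eqref{Gamma}, $|f|=1$ on the sphere. By the maximum principle $f$ is a proper mapping of $\B^n$ into itself.

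If $f(x,y)=0$, then $y=0$ and $g(x)=0$, so $x=0$. Hence $f$ is a proper local diffeomorphism of $\B^n\setminus\{0\}$ into itself, and so a covering. This set is simply connected. Therefore $f$ is a homeomorphism of $\B^n$ onto itself.

Finally, let $X_5$ and $U_4$ be the Taylor terms of $X$ and $U$ of degrees $5$ and $4$. By rescaling, the inequalities \eqref{good} pass to $(X_5,U_4)$. So the leading term $(X_5,U_4y)$ of $f$ also has an invertible derivative off the origin. It follows that
$$c|p|^4\le\ell(Df(p))\le|Df(p)|\le C|p|^4,\qquad p\in\overline{\B^n},$$
and $f$ is quasiconformal. \qed

\end{document}
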